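\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Mh}{\widehat{M}}
\newcommand{\Oh}{\widehat{O}}
\newcommand{\Vh}{\widehat{V}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\AAA}{\mathcal{A}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\ov}{\overline}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\newtheorem{fact}[definition]{Fact}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{thmx}{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
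\newtheorem{corollary}[definition]{Corollary}
\newtheorem{claim}[definition]{Claim}
\newtheorem{question}[definition]{Question}

\title{Types, cuts and a Galois theory of externally definable sets in real closed fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
{\small \emph{Mathematics Subject Classification 2020.} 03C64 (Primary); 03C45, 12J15, 12J25 (Secondary).}

\begin{abstract}
By the Marker--Steinhorn theorem, cuts decide which types over an o-minimal structure are definable. We determine how far cuts account for the remaining types, over any real closed field $M\supseteq\R$ whose natural valuation is complete with value group $\R$. The expansions of the valued field $M$ by externally definable sets are in Galois correspondence with the closed normal subgroups of a free pro-unipotent group, and the cuts capture exactly its abelianization. In particular, over the real Novikov field there is an externally definable half-plane that cannot be defined from cuts and, for every $n$, an $(n+1)$-type that cannot be defined from all the $n$-types together.
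\end{abstract}

\section*{Introduction}

This paper is about the types over an o-minimal structure that are not definable, and about which of them can be defined from which.

Let $M$ be o-minimal. A subset of $M^m$ is \emph{externally definable} if it has the form $\varphi(M^m,a)$ with $a$ in an elementary extension. For fixed $a$ these sets form the defining scheme of $\tp(a/M)$. The study of definable types reduces to one variable. Marker and Steinhorn~\cite{MS94} proved that $\tp(a/M)$ is definable if and only if every cut of $M$ realized in $\mathrm{dcl}(Ma)$ is definable (see also~\cite[Appendix A]{AG21}, and~\cite{AG23}, which fills a gap in earlier proofs). And\'ujar Guerrero~\cite{AG21} showed that a definable family contained in a definable type is refined by a definable downward directed family. When $M$ expands a field, the latter is in turn refined by the germ of a curve~\cite{AGTW21}. It is also shown in~\cite{AG21} that a consistent definable family is covered by finitely many definable types.

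Much less is known about the other types. Baisalov and Poizat~\cite{BP98} proved that the expansion $M^{\mathrm{Sh}}$ of $M$ by all externally definable sets eliminates quantifiers, and Shelah~\cite{Sh09} extended this to NIP structures. The evident externally definable sets are the cuts, and Tressl~\cite{Tr05,Tr09} described the sets definable from cuts when $M$ is polynomially bounded. The Marker--Steinhorn theorem suggests that there are no others, that is, that every type becomes definable once all cuts are named. We know of no earlier proof or counterexample. We show that this fails already in real closed fields. For a natural class of such fields we classify all externally definable sets up to interdefinability.

Call a real closed field $M\supseteq\R$ \emph{full} if its natural valuation is complete and has value group $\R$. Examples are the Hahn field $\R((t^{\R}))$ and the real \emph{Novikov field}, which consists of the series $\sum c_it^{\gamma_i}$ with $c_i,\gamma_i\in\R$ and $\gamma_i\to+\infty$. Let $O$ be the ring of finite elements of $M$. An \emph{external expansion} is an expansion of $(M,O)$ by externally definable sets, taken up to interdefinability. Let $\Mh$ be the maximal immediate extension of $M$, and let $d(a)$ be the distance from $a\in\Mh$ to $M$ for the non-archimedean absolute value. The space of \emph{holes} of $M$ is the real vector space
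\[
H=\{a\in\Mh : d(a)\leq 1\}\,/\,\{a\in\Mh : d(a)<1\}.
\]
Our main result is the following.

\begin{thmx}[Theorem~\ref{thm:galois}]\label{intro:galois}
Let $M$ be a full real closed field. There is a free pro-unipotent group $\Pi$ over $\R$, with $\Hom(\Pi,\Ga)=H$, and for every externally definable set $X$ a closed normal subgroup $\Pi_X$ of finite codimension, such that the following hold.
\begin{enumerate}[(1)]
\item For externally definable sets $X$ and $Y_j$, $j\in J$, the set $X$ is definable in $(M,O,(Y_j)_{j\in J})$ if and only if $\bigcap_j\Pi_{Y_j}\subseteq\Pi_X$.
\item The map $\AAA\mapsto\bigcap\{\Pi_X: X\text{ definable in }\AAA\}$ is an order-reversing bijection from the external expansions onto the closed normal subgroups of $\Pi$.
\end{enumerate}
\end{thmx}

The correspondence locates the cuts exactly.

\begin{thmx}[Theorem~\ref{thm:cuts}]\label{intro:cuts}
The expansion of $M$ by all cuts corresponds to the closed commutator subgroup of $\Pi$. It equals $M^{\mathrm{Sh}}$ if and only if $\dim H\leq 1$.
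\end{thmx}

For the Novikov field $H$ is infinite-dimensional. An explicit set that cannot be defined from cuts (Example~\ref{ex:novikov}) is the half-plane $\{(\lambda,\mu)\in M^2:\lambda+\mu a_1<a_2\}$, where
\begin{equation}\label{eq:example}\tag{$*$}
a_1=\sum_{i\text{ odd}}t^{-1/i},\qquad a_2=\sum_{\substack{0<j<i\\ j\text{ even},\ i\text{ odd}}}t^{-1/i-1/j}.
\end{equation}
Nor can the reduction to one variable be rescued by allowing any bounded number of variables.

\begin{thmx}[Theorem~\ref{thm:arity}]\label{intro:arity}
Suppose that $H$ is infinite-dimensional, and let $n\geq1$. Let $\AAA_n$ be the expansion of $M$ by all externally definable subsets of $M^n$ and by the defining schemes of all $n$-types. There are an externally definable subset of $M^{n+1}$ and an $(n+1)$-type, neither of which is definable in $\AAA_n$.
\end{thmx}

Failures of the Marker--Steinhorn criterion are known outside o-minimality. Cubides Kovacsics and Delon~\cite{CD16} built pairs of algebraically closed valued fields in which all realized $n$-types are definable and some realized $(n+1)$-type is not, and Cubides Kovacsics and Ye~\cite{CY21} characterized the stably embedded pairs of real closed valued fields. Those results decide whether the types realized in one extension are definable. Theorem~\ref{intro:arity} allows the $n$-types from every extension, and arbitrary quantification over them. Our proofs pass through finite-dimensional non-archimedean normed spaces. The role of holes in dimension two is classical~\cite{vR78}, and Ishizuka~\cite{Is24} used the spherical completion to classify such spaces in dimensions three and four.

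The paper is organized as follows. Section~\ref{sec:prelim} collects the facts we use. In Section~\ref{sec:norms} we attach to every normed space over $M$ a unipotent real representation of $\Aut(\Mh/M)$, and construct $\Pi$. In Section~\ref{sec:types} we show that every externally definable set is interdefinable with a normed space. The tool here is the weakly o-minimal form of the transversal theorem of~\cite{AG21}, which follows from work of Simon and Starchenko~\cite{SS14}. In Section~\ref{sec:def} we prove that first-order definability among normed spaces amounts to tensor operations on their representations, and deduce Theorem~\ref{intro:galois}. Section~\ref{sec:arity} contains Theorems~\ref{intro:cuts} and~\ref{intro:arity}. The classification is proved for full fields in the language of ordered fields only; see Question~\ref{question}.

\section{Preliminaries}\label{sec:prelim}

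Let $M$ be a full real closed field. We write its natural valuation multiplicatively as $|x|$, so that $|M^\times|=\R_{>0}$. This symbol never denotes the absolute value of the ordering. Definability is with parameters. We say that $X$ is \emph{definable from} $Y$ if it is definable in $(M,O,Y)$. In such statements a type stands for its defining scheme, and a normed space $(M^r,\|\cdot\|)$ stands for its closed unit ball.

\subsection{Externally definable sets and transversals}

\begin{fact}[\cite{BP98}]\label{fact:BP}
Every set definable in $M^{\mathrm{Sh}}$ is externally definable, and the theory of $M^{\mathrm{Sh}}$ is weakly o-minimal.
\end{fact}

A family of sets is \emph{consistent} if it has the finite intersection property.

\begin{fact}\label{fact:FTT}
Let $\mathcal S$ be a consistent definable family in a structure $\AAA$ with weakly o-minimal theory. There are finitely many definable types over $\AAA$ such that each member of $\mathcal S$ belongs to one of them.
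\end{fact}

Indeed, in a monster model no member of the family divides over $\AAA$, and so none forks~\cite{CK12}. Each member therefore lies in an $\AAA$-definable type~\cite[Theorem 5]{SS14}, and finitely many of these types suffice by compactness.

\subsection{Valued fields}

The field $\Mh$ is real closed and spherically complete. Let $\Oh$ be its valuation ring, $\mm$ the maximal ideal, and $G=\Aut(\Mh/M)$. The group $G$ preserves the order and the valuation. Since the extension is immediate, $|\sigma a-a|<|a|$ for all $\sigma\in G$ and $a\neq0$. By Kaplansky's uniqueness theorem for maximal immediate extensions in residue characteristic zero~\cite{Ka42}, two tuples in $\Mh$ with the same ordered field type over $M$ are conjugate under $G$.

\begin{lemma}\label{lem:orbit}
Let $a\in\Mh\setminus M$. Then $d(a)>0$, and the ball $B=\{b\in\Mh:|b-a|\leq d(a)\}$ is disjoint from $M$. It is both the set of realizations in $\Mh$ of the cut of $a$ and the $G$-orbit of $a$.
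\end{lemma}
\begin{proof}
The distance $d(a)$ is positive because $M$ is complete, and it is not attained because the extension is immediate. So $B$ is a convex set disjoint from $M$, and its points realize the same cut. If $b\notin B$, choose $m,m'\in M$ at distance less than $|b-a|$ from $a$ and $(b-a)/2$ respectively. Then $m+m'$ lies between $a$ and $b$. The statement on orbits follows from Kaplansky's theorem.
\end{proof}

In particular $M$ is the fixed field of $G$.

The theory of $(\Mh,\Oh)$ eliminates quantifiers down to the order and the relation $|y|\leq|z|$, and it is weakly o-minimal~\cite{CD83,Di87}. Real closed subfields of a model that contain $M$ are elementary substructures, so there are $M$-definable Skolem functions. If $\omega$ realizes the cut just above $\Oh$, then $|y|\leq|z|$ is equivalent on $\Mh$ to $y^2\leq\omega z^2$. Hence the trace on $M$ of a set definable in $(\Mh,\Oh)$ is externally definable.

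Let $q_s(u_1,\ldots,u_s)$ be the type over $(\Mh,\Oh)$ which says that every $u_i$ is positive and that
\[
1<|u_1|,\qquad |u_i|^k<|u_{i+1}|,\qquad |u_s|<c
\]
for all integers $k\geq 1$ and all real $c>1$. At a realization $u$, every nonzero polynomial over $\Mh$ has a unique term of largest absolute value. This term is found by comparing first the absolute values of the coefficients and then the exponents. Quantifier elimination therefore gives the following.

\begin{fact}\label{fact:q}
The type $q_s$ is complete and definable without parameters. Let $u$ realize it.
\begin{enumerate}[(1)]
\item The real closure of $\Mh(u)$ has residue field $\R$.
\item The type is unchanged if each $u_i$, or each $u_i^{-1}$, is perturbed by an element of absolute value at most some real $c<1$.
\item Every set in $q_s$ contains $\{x\in\Mh^s: x_i>0,\ |x_i|=r_i\text{ for all }i\}$ for some real numbers $1<r_1<\cdots<r_s$.
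\end{enumerate}
\end{fact}

\subsection{Normed spaces and unipotent groups}

Normed spaces are finite-dimensional, and norms are real-valued and ultrametric. A basis is \emph{orthonormal} if the norm is the maximum norm in its coordinates. We use two standard facts~\cite{vR78}. Over the complete field $M$, for every $c>1$, every norm is within a factor $c$ of the maximum norm of some basis. Over the spherically complete field $\Mh$, every norm has an orthonormal basis adapted to any given flag.

Representations are finite-dimensional and real. A \emph{tensor class} is a class of representations that contains the trivial one and is closed under isomorphisms, direct sums, tensor products, duals, subrepresentations and quotients. A faithful representation of a linear algebraic group generates the class of all its representations. For an affine group scheme, taking common kernels is a bijection from tensor classes to closed normal subgroups~\cite{DM82}. A \emph{pro-unipotent group} is an inverse limit of unipotent algebraic groups, and its \emph{characters} are its homomorphisms to the additive group $\Ga$. For free pro-unipotent groups see~\cite{LM82}.

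\section{Norms}\label{sec:norms}

In this section we construct the group $\Pi$. For a vector space $V$ over $M$, the group $G$ acts on $\Vh=V\otimes_M\Mh$ through the second factor. A norm on $\Vh$ is \emph{invariant} if it is preserved by $G$. Everything rests on the following descent lemma.

\begin{lemma}\label{lem:descent}
Let $\Vh$ carry an invariant norm, and let $x\in\Vh$ and $c>0$. If $\|\sigma x-x\|<c$ for every $\sigma\in G$, then $\|x-v\|<c$ for some $v\in V$.
\end{lemma}
\begin{proof}
We use induction on $\dim V$. Write $V=V_0\oplus Me$, and let $a\in\Mh$ be the coefficient of $e$ in $x$. The quotient norm on $\Vh/\Vh_0=\Mh$ is $\kappa|\cdot|$ for some $\kappa>0$. Then $\kappa|\sigma a-a|<c$ for every $\sigma$, so $\kappa d(a)<c$ by Lemma~\ref{lem:orbit}. Choose $m\in M$ with $\kappa|a-m|<c$, and lift $a-m$ to some $y\in\Vh$ with $\|y\|<c$. The vector $x'=x-y-me$ lies in $\Vh_0$, and by invariance $\|\sigma x'-x'\|<c$ for every $\sigma$. If $v'\in V_0$ satisfies $\|x'-v'\|<c$, then $v=v'+me$ is as required.
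\end{proof}

\begin{lemma}\label{lem:extension}
Every norm on $V$ extends uniquely to an invariant norm on $\Vh$. This extension commutes with passing to subspaces, quotients, direct sums with the maximum norm, and spaces $\Hom(V,W)$ with the operator norm.
\end{lemma}
\begin{proof}
Take bases of $V$ whose maximum norms converge to the given norm. The ratio of two maximum norms is bounded in terms of the transition matrices, in the same way over $M$ and over $\Mh$. So these norms also converge on $\Vh$, to an invariant norm that does not depend on the bases.

For uniqueness it suffices to show that every invariant norm on $\Vh$ is such a limit. Fix $c>1$ and a full flag $(V_j)_{j\leq r}$ of $V$. Take an orthonormal basis $(x_j)$ of $\Vh$ adapted to the flag. After multiplying by units, $x_j=e_j+y_j$ with $e_j\in V_j$ and $y_j\in\Vh_{j-1}$. As $\|\sigma y_j-y_j\|\leq1$, Lemma~\ref{lem:descent} gives $v_j\in V_{j-1}$ with $\|y_j-v_j\|<c$. The basis $(e_j+v_j)$ of $V$ differs from $(x_j)$ by a unitriangular matrix whose entries have absolute value less than $c$. Its maximum norm is thus within a factor $c^r$ of the given norm.

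The last assertion is clear for maximum norms, and follows in general by taking limits.
\end{proof}

From now on a normed space is a normed space over $M$, and $\Vh$ carries the invariant extension. We norm $V\otimes W$ as $\Hom(V^*,W)$.

\begin{definition}
The \emph{reduction} of a normed space $V$ is
\[
\ov V=\{x\in\Vh:\|x\|\leq1\}\,/\,\{x\in\Vh:\|x\|<1\}.
\]
It is a real vector space of dimension $\dim V$, with a linear action $\rho_V:G\to\GL(\ov V)$. Let $G_V$ be the kernel of $\rho_V$, and let $\Pi(V)$ be the Zariski closure of its image.
\end{definition}

Orthonormal bases show that reduction commutes with all the operations in Lemma~\ref{lem:extension}. If $\dim V=1$ the action is trivial. Taking a full flag of $V$, we see that $\Pi(V)$ is always unipotent.

\begin{proposition}\label{prop:tannaka}
Let $V$ and $W$ be normed spaces.
\begin{enumerate}[(1)]
\item If $\ov V$ and $\ov W$ are isomorphic representations of $G$, then $V$ and $W$ are isometric.
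\item Every subrepresentation of $\ov V$ is the reduction of a subspace of $V$.
\end{enumerate}
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:descent} with $c=1$, every fixed vector of $\ov V$ is the reduction of a vector of $V$. Applying this to $\Hom(V,W)$, an isomorphism $\ov V\to\ov W$ lifts to an $M$-linear map of norm at most $1$. In orthonormal bases its matrix is invertible over $\Oh$, which proves (1).

A nonzero subrepresentation of $\ov V$ has a nonzero fixed vector, by unipotence. Lift it to $v\in V$. Then (2) follows by induction applied to $V/Mv$.
\end{proof}

Let $\Pi$ be the inverse limit of the groups $\Pi(V)$ along the projections $\Pi(V\oplus W)\to\Pi(V)$. By Proposition~\ref{prop:tannaka} the reductions form a tensor class. So they are, up to isomorphism, exactly the representations of $\Pi$.

If $d(a)\leq1$, let $\chi_a(\sigma)\in\R$ be the residue of $\sigma a-a$. This is a homomorphism $G\to\R$. By Lemma~\ref{lem:orbit} it vanishes if and only if $d(a)<1$.

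\begin{proposition}\label{prop:onto}
The map $a\mapsto\chi_a$ identifies $H$ with $\Hom(\Pi,\Ga)$. Moreover $\rho_V(G)=\Pi(V)(\R)$ for every normed space $V$.
\end{proposition}
\begin{proof}
If $d(a)\leq1$, the norm $\max(|\lambda_0+\lambda_1a|,|\lambda_1|)$ on $\Mh^2$ is invariant, and $G$ acts on its reduction by unitriangular matrices with entry $-\chi_a$. So $\chi_a$ comes from a character of $\Pi$. Conversely, a character $\chi$ of $\Pi$ defines a two-dimensional unitriangular representation $\ov W$. Choose an orthonormal basis $e$, $e'+ae$ of $\widehat W$, where $e,e'\in W$ and $e$ lifts the first basis vector. Then $d(a)\leq1$, and $\chi$ is a real multiple of $\chi_a$.

A subgroup of a nilpotent group that maps onto the abelianization is the whole group. So for the second assertion it suffices to show that, if $a_1,\ldots,a_k$ are linearly independent in $H$, then $\chi=(\chi_{a_1},\ldots,\chi_{a_k})$ maps $G$ onto $\R^k$. We know that $\chi(G)$ spans $\R^k$.

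Give $\Mh[x_1,\ldots,x_k]$ the norm for which the monomials in $\xi=x-a$ are orthonormal. This norm is invariant, and $\sigma$ acts on the reduction $\R[\xi]$ as translation by $-\chi(\sigma)$. Let $P\in M[x]$ have norm $1$. Its reduction is a polynomial invariant under a spanning group of translations, and is therefore a nonzero constant. So $P$ has constant sign on $a+\Oh^k$. It follows that for every $h\in\R^k$ the tuples $a$ and $a+h$ have the same type over $M$. They are thus conjugate under $G$.
\end{proof}

We now show that $\Pi$ satisfies no relations.

\begin{proposition}\label{prop:lift}
Let $U$ be a unipotent algebraic group over $\R$, with $U/[U,U]=\Ga^k$, and let $a\in\Mh^k$ satisfy $d(a_j)\leq1$ for all $j$. There is $g\in U(\Mh)$ mapping to $a$ such that $g^{-1}\sigma(g)\in U(\Oh)$ for every $\sigma\in G$.

The residues of these elements define a homomorphism $\rho:G\to U(\R)$ that lifts $(\chi_{a_1},\ldots,\chi_{a_k})$ and comes from a homomorphism $\Pi\to U$. It is onto if the $a_j$ are linearly independent in $H$.
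\end{proposition}
\begin{proof}
Use exponential coordinates on $U$ adapted to the lower central series. Let $\omega_j$ be the weight of the $j$-th coordinate, with the $k$ coordinates of weight one listed first. By the Baker--Campbell--Hausdorff formula, the $j$-th coordinate of $xy$ is $x_j+y_j$ plus a real polynomial of weighted degree at most $\omega_j$ in earlier coordinates. So for every $r\geq1$ the set
\[
U_r=\{x\in U(\Mh):|x_j|\leq r^{\omega_j}\text{ for all }j\}
\]
is a subgroup.

Let $r_i$ decrease strictly to $1$, and choose $b_i\in M^k$ within distance $r_i$ of $a$. View $k$-tuples as elements of $U$ by setting the other coordinates to zero. Define $g_i\in U(M)$ by $g_0=b_0$ and $g_{i+1}=g_i\cdot(b_{i+1}-b_i)$. The cosets $g_iU_{r_i}$ are nested. We find a common point $g$ one coordinate at a time, taking the first $k$ coordinates to be $a$. Once $j-1$ coordinates have been chosen compatibly with every coset, the values of the $j$-th coordinate allowed by the successive cosets form a nested sequence of closed balls. These have a common point by spherical completeness.

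Since $\sigma$ fixes $g_i$, we get $g^{-1}\sigma(g)\in\bigcap_iU_{r_i}=U(\Oh)$. The residue of this cocycle is a homomorphism, because $G$ acts trivially on residues. Embed $U$ in some $\GL_s$. The norm on $\Mh^s$ for which the columns of $g$ are orthonormal is invariant, and $G$ acts on its reduction through $\rho$. So $\rho$ comes from $\Pi$. Surjectivity follows as in Proposition~\ref{prop:onto}.
\end{proof}

\begin{corollary}\label{cor:free}
The pro-unipotent group $\Pi$ is free.
\end{corollary}
\begin{proof}
Let $F$ be the free pro-unipotent group with character space $H$, and let $F\to\Pi$ induce the identity on characters. This map is onto. The group $F$ is the inverse limit of free nilpotent groups $U$ of finite rank. For each of them Proposition~\ref{prop:lift} gives a map $\Pi\to U$ such that $F\to\Pi\to U$ agrees with the canonical projection on abelianizations. The two maps then agree on every lower central factor. So no nontrivial element of $F$ dies in $\Pi$.
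\end{proof}

\section{Types and transversals}\label{sec:types}

The unit ball of a normed space is the trace of an $\Oh$-lattice, so it is externally definable. In this section we show that up to interdefinability there are no other externally definable sets (Theorem~\ref{thm:norms}).

An ordered vector space $V\neq0$ over $M$ is \emph{archimedean} if it has no convex subspace other than $0$ and $V$. For such a space, of finite dimension, fix $e>0$ and put
\[
\|x\|=\inf\{|m| : m\in M,\ -me\leq x\leq me\}.
\]
This is a norm, and it is definable from the order. If $\|x\|<\|y\|$ then $x+y$ has the sign of $y$. The next lemma, applied to the identity map, shows that conversely the order is definable from the norm.

\begin{lemma}\label{lem:order}
Let $V$ be as above, let $V'$ be a normed space, and let $\iota:V'\to V$ be linear of norm at most $1$. Then $\{x\in V':\|\iota x\|=\|x\|,\ \iota x>0\}$ is definable from $V'$.
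\end{lemma}
\begin{proof}
The quotient of the closed unit ball of $V'$ by the open one is a finite-dimensional real vector space. Lift a basis of it to $e_1,\ldots,e_s\in V'$. Let $C$ be the set of $c\in\R^s$ such that $\iota(\sum c_ie_i)$ is positive and of norm $1$. This is a linear preimage of the positive cone of a finite-dimensional ordered real vector space. Such an order is lexicographic, so $C$ is semialgebraic.

Given $x\neq0$, take $m>0$ with $|m|=\|x\|$. Then $x$ belongs to our set if and only if $\|x/m-\sum c_ie_i\|<1$ for some $c\in O^s$ with residue in $C$.
\end{proof}

Let $a$ be a tuple in a real closed extension of $M$. The convex subspaces of a finite-dimensional subspace $E\subseteq M[a]$ form a finite chain with archimedean successive quotients. We call these quotients, normed as above, the spaces \emph{attached to} $a$. Each of them is definable from $\tp(a/M)$.

\begin{lemma}\label{lem:attached}
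Every set $\varphi(M^n,a)$ is a Boolean combination of sets $\{x\in D:P(x)>0\}$, where $D$ is definable in $M$, and $P$ is a polynomial map from $M^n$ to a space attached to $a$ that does not vanish on $D$. In particular $\varphi(M^n,a)$ is definable from finitely many spaces attached to $a$.
\end{lemma}
\begin{proof}
By quantifier elimination it suffices to treat $\{x:Q(x,a)>0\}$ for a polynomial $Q$. The map $x\mapsto Q(x,a)$ is a polynomial map into a finite-dimensional subspace $E\subseteq M[a]$. Partition $M^n$ according to the least convex subspace of $E$ containing $Q(x,a)$, and pass to the corresponding quotients. The last assertion follows from Lemma~\ref{lem:order}.
\end{proof}

The spaces attached to $a$ may carry more information than the single set $\varphi(M^n,a)$. We remove the excess with Fact~\ref{fact:FTT}. The passage from a finite transversal to a majority vote is a familiar use of the minimax theorem, as in~\cite{MY16}.

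\begin{lemma}\label{lem:majority}
Let $X=\varphi(M^n,a)$. There are types $p_1(w),\ldots,p_s(w)$ over $M$, each definable from $X$, such that $X$ is a Boolean combination of the sets $X_i=\{x\in M^n:\varphi(x,w)\in p_i\}$.
\end{lemma}
\begin{proof}
The sets $X\triangle\varphi(M^n,b)$, for $b$ in elementary extensions, form a family of finite VC-dimension. By the $\varepsilon$-net theorem~\cite{HW87} there is $k$ with the following property. For every finitely supported probability measure $\mu$ on $M^n$, some $k$ points meet every member of the family of measure at least $1/3$.

For $x\in M^n$ let $S_x$ be the set of tuples $w$ in $M$ such that $\varphi(x,w)\leftrightarrow x\in X$. These sets form a family definable in $(M,O,X)$. It is consistent, since $\tp(a/M)$ is finitely satisfiable in $M$. By Fact~\ref{fact:BP} we may apply Fact~\ref{fact:FTT} to the $k$-fold intersections of the $S_x$. Restricting to the language of ordered fields, we get types $p_1,\ldots,p_s$, definable from $X$, such that any $k$ of the sets $S_x$ lie in a common $p_i$. In other words, any $k$ points avoid some $X\triangle X_i$.

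Hence for every $\mu$ there is $i$ with $\mu(X\triangle X_i)<1/3$. The sets $X\triangle X_i$ generate a finite Boolean algebra, so the minimax theorem gives a probability measure $\nu$ on $\{1,\ldots,s\}$ with $\nu\{i:x\in X\triangle X_i\}\leq1/3$ for all $x$. Then $X=\{x:\nu\{i:x\in X_i\}>1/2\}$.
\end{proof}

\begin{theorem}\label{thm:norms}
For every externally definable set $X$ there is a normed space $V$ such that $X$ and $V$ are definable from each other.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:majority} and~\ref{lem:attached}, $X$ is definable from finitely many spaces attached to realizations of the types $p_i$. Each of these spaces is definable from some $p_i$, and hence from $X$. Let $V$ be their direct sum.
\end{proof}

\section{Definability}\label{sec:def}

It remains to decide when one normed space is definable from another. The answer is the following.

\begin{theorem}\label{thm:key}
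Let $V$ and $W$ be normed spaces. The following are equivalent.
\begin{enumerate}[(1)]
\item $W$ is definable from $V$.
\item $G_V\subseteq G_W$.
\item $\ov W$ belongs to the tensor class generated by $\ov V$.
\end{enumerate}
\end{theorem}

The difficulty is in (1)$\Rightarrow$(2), since $G$ acts on $\Mh$ while the quantifiers in (1) range over $M$. We show that these quantifiers can be replaced by quantifiers over $\Mh$, using only parameters that $G_V$ fixes.

Fix $V=(M^r,\|\cdot\|)$. Let $g\in\GL_r(\Mh)$ be a matrix whose columns are an orthonormal basis of $\Vh$, and let $K$ be the kernel of $\GL_r(\Oh)\to\GL_r(\R)$. Writing $\rho_V$ in the reduced basis, we have
\[
\sigma(gK)=g\,\rho_V(\sigma)K\qquad\text{for all }\sigma\in G.
\]

\begin{definition}
A set $Z\subseteq\Mh^n$ is a \emph{$V$-set} if there is a formula $\theta(x,w)$ of $(\Mh,\Oh)$, with parameters in $M$, such that $Z=\theta(\Mh^n,g')$ for every $g'\in gK$.
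\end{definition}

The $V$-sets are closed under first-order operations in $\Mh$, and each of them is stable under $G_V$. They include the $M$-definable sets and the unit ball of $\Vh$. Our first lemma uses the method of generic resolution from~\cite{HHM06}.

\begin{lemma}\label{lem:choice}
Let $(C_x)$ be a family of nonempty sets and $(E_x)$ a family of equivalence relations on them, both given by $V$-sets. Suppose that, for $x$ in $\Mh$, every $E_x$-class in an elementary extension of $(\Mh,\Oh)$ with residue field $\R$ contains a point of $\Mh$. Then there is a $V$-set that selects one $E_x$-class $C_x^\circ$ for every $x$.
\end{lemma}
\begin{proof}
Let $\beta(x,w)$ be an $M$-definable Skolem function with $\beta(x,g')\in C_x$ for all $g'\in gK$. Let $u$ realize $q_{r^2}$, and let $N$ be the real closure of $\Mh(u)$. Arrange the inverses of the $u_i$ in an $r\times r$ matrix $\varepsilon$, and put $g^*=g(1+\varepsilon)\in gK(N)$. Define
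\[
C_x^\circ=\{y\in C_x: N\models y\,E_x\,\beta(x,g^*)\}.
\]
By Fact~\ref{fact:q}(1) this is an $E_x$-class. Since $q_{r^2}$ is definable without parameters, the family $(C_x^\circ)$ is defined by a formula over $M$ with parameter $g$.

Replacing $g$ by $gk$, with $k\in K$, has the same effect on $g^*$ as replacing $\varepsilon$ by $\varepsilon+(k-1)(1+\varepsilon)$. By Fact~\ref{fact:q}(2) this does not change the type of $g^*$ over $\Mh$. So the family is a $V$-set.
\end{proof}

We will use the lemma in two cases. In the first, $C_x$ is a closed ball and the classes are its maximal open subballs. In the second, $C$ is the set of bases of an $\Oh$-lattice $\Lambda$, and $E$ is congruence modulo $\mm\Lambda$.

\begin{proposition}\label{prop:QE}
Every subset of $M^n$ definable from $V$ is the trace on $M^n$ of a $V$-set.
\end{proposition}
\begin{proof}
Atomic formulas and Boolean combinations are clear. So let $Z\subseteq\Mh^{n+1}$ be a $V$-set. We must show that $\{x\in M^n:Z_x\cap M\neq\emptyset\}$ is the trace of a $V$-set. By weak o-minimality we may treat the convex components of the fibers separately. An unbounded convex set meets $M$. So we may assume that every nonempty fiber is convex and bounded, and we consider only those $x$ with $Z_x\neq\emptyset$.

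Let $B_x$ be the least closed ball containing $Z_x$, and let $\delta_x$ be its radius. By Lemma~\ref{lem:choice} there is a $V$-set that selects a maximal open subball $B_x^\circ$ of $B_x$, where $B_x^\circ=B_x$ if $\delta_x=0$.

\begin{claim}
$Z_x$ meets $M$ if and only if $B_x^\circ$ is stable under $G$.
\end{claim}

If $Z_x$ meets $M$ then so does $B_x$. As $M$ contains representatives of all values and residues, $B_x^\circ$ also meets $M$, and is therefore stable. Conversely, suppose that $Z_x$ misses $M$. Its points then realize a single cut. By Lemma~\ref{lem:orbit}, $B_x$ lies in a single orbit, which is a closed ball of positive radius at least $\delta_x$. This orbit is not contained in $B_x^\circ$. The claim follows.

Let $\psi(x,y,w)$ be a formula witnessing that $(B_x^\circ)$ is a $V$-set. For $x\in M^n$ and $\sigma\in G$ we have $\sigma(B_x^\circ)=\psi(x,\Mh,w)$ for every $w\in g\rho_V(\sigma)K$. Put $U=\Pi(V)$. By Proposition~\ref{prop:onto} the union of these cosets is $gU(\R)K=gU(\Oh)K$. This set is definable, and it depends only on $gK$ because $K$ is normal in $\GL_r(\Oh)$. So the condition
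\[
\psi(x,\Mh,w)=B_x^\circ\quad\text{for all }w\in gU(\Oh)K
\]
defines a $V$-set. By the claim its trace is the required set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:key}]
Assume (2). By Proposition~\ref{prop:onto} the projection $\Pi(V\oplus W)\to\Pi(V)$ is bijective on real points, so it is an isomorphism of unipotent groups. Thus $\ov W$ is a representation of $\Pi(V)$, which gives (3). Assume (3). By Proposition~\ref{prop:tannaka}, $W$ is isometric to a space obtained from $V$ and $M$ by the operations of Lemma~\ref{lem:extension}. These operations are first-order, which gives (1).

Now assume (1). Take an orthonormal basis of the dual of $\widehat W$ adapted to a flag defined over $M$. In suitable coordinates $W=M^s$ and $\|x\|=\max_j|f_j(x)|$, where $f_j$ is $x_j$ plus an $\Mh$-linear form in $x_1,\ldots,x_{j-1}$. Let
\[
\Lambda_j=\Oh f_1+\cdots+\Oh f_j,\qquad N_j(x)=\max_{i\leq j}|f_i(x)|.
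\]
The lattice $\Lambda_j$ is the unit ball in the span of $x_1,\ldots,x_j$, so it is stable under $G$. On $M^j$ the function $N_j$ is a quotient norm of $W$, so it is definable from $V$.

We prove by induction that $\Lambda_j$ is a $V$-set, identifying a form with its tuple of coefficients. Once this is known for some $j$, Lemma~\ref{lem:choice} shows that some class of bases modulo $\mm\Lambda_j$ is a $V$-set. The other classes are its translates under $\GL_j(\R)$, so they are $V$-sets too. For $j=s$ it follows that $G_V$ acts trivially on $\Lambda_s/\mm\Lambda_s=\ov{W^*}$, which is (2).

The lattice $\Lambda_1=\Oh x_1$ is a $V$-set. Suppose that $\Lambda_j$ is one, with $j<s$. Let $q$ be the type over $(\Mh,\Oh)$ of a $j$-tuple $x$ such that $(f_1(x),\ldots,f_j(x))$ realizes $q_j$. By Fact~\ref{fact:q}(2), $q$ depends only on the class of $(f_1,\ldots,f_j)$ modulo $\mm\Lambda_j$. Consequently the quantifier ``for $x$ realizing $q$'' takes $V$-sets to $V$-sets.

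\begin{claim}\label{claim:finsat}
Every set in $q$ meets $M^j$.
\end{claim}

Given such a set, take $1<r_1<\cdots<r_j$ as in Fact~\ref{fact:q}(3). Choose positive $m_i\in M$ with $|m_i|=r_i$, and let $x\in\Mh^j$ satisfy $f_i(x)=m_i$ for all $i$. Since $\sigma f_i-f_i\in\Lambda_{i-1}$ (where $\Lambda_0=0$), the norm $\max_i|f_i|/r_i$ is invariant, and $\sigma x-x$ has norm less than $1$ for it. Lemma~\ref{lem:descent} gives $x'\in M^j$ with $|f_i(x')-m_i|<r_i$ for all $i$. This point lies in the given set, which proves the claim.

For $x\in\Mh^j$ consider the closed ball
\[
B(x)=\{y\in\Mh:|f_{j+1}(x,y)|\leq N_j(x)^2\}.
\]
Let $x\in M^j$ satisfy $N_j(x)>1$. Then $B(x)\cap M=\{y\in M:N_{j+1}(x,y)\leq N_j(x)^2\}$. This set is nonempty, because $N_j$ is a quotient norm of $N_{j+1}$ over $M$. By Proposition~\ref{prop:QE} there is a $V$-set $Z$ such that $Z_x\cap M=B(x)\cap M$ for all such $x$.

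Points of $M$ approach the upper edge of $B(x)$ from both sides. As $Z_x$ is a finite union of convex sets, one of its components has the same upper edge as $B(x)$. By Claim~\ref{claim:finsat} this remains true for $x$ realizing $q$, say for the $k$-th component. A closed ball of positive radius is determined by its upper edge. Let $B'(x)$ be the closed ball of positive radius that shares its upper edge with the $k$-th component of $Z_x$, or the empty set if there is none. The family $B'$ is a $V$-set, and $B'(x)=B(x)$ for $x$ realizing $q$.

It follows that the set $L$ of $\Mh$-linear forms $\ell$ in $x_1,\ldots,x_j$ such that $\ell(x)\in B(x)$ for $x$ realizing $q$ is a $V$-set. Write $f_{j+1}(x,\ell(x))=\sum_{i\leq j}c_if_i(x)$. Then $\ell\in L$ if and only if $|\sum c_iu_i|\leq|u_j|^2$ for $u$ realizing $q_j$, that is, if and only if every $c_i$ lies in $\Oh$. Therefore
\[
\{x_{j+1}-\ell:\ell\in L\}=f_{j+1}+\Lambda_j,
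\]
and $\Lambda_{j+1}$ is a $V$-set. This completes the induction.
\end{proof}

For an externally definable set $X$, choose $V$ as in Theorem~\ref{thm:norms}, and let $\Pi_X$ be the kernel of $\Pi\to\Pi(V)$. By Theorem~\ref{thm:key} it does not depend on the choice of $V$.

\begin{theorem}\label{thm:galois}
The group $\Pi$ is free, with character space $H$. The map $\AAA\mapsto\bigcap\{\Pi_X:X\text{ definable in }\AAA\}$ is an order-reversing bijection from the external expansions onto the closed normal subgroups of $\Pi$. For externally definable sets $X$ and $Y_j$, the set $X$ is definable in $(M,O,(Y_j)_{j\in J})$ if and only if $\bigcap_j\Pi_{Y_j}\subseteq\Pi_X$.
\end{theorem}
\begin{proof}
The first sentence is given by Proposition~\ref{prop:onto} and Corollary~\ref{cor:free}.

For an external expansion $\AAA$, let $R(\AAA)$ be the class of representations isomorphic to reductions of normed spaces definable in $\AAA$. It is a tensor class by Theorem~\ref{thm:key}, and it determines $\AAA$ by Theorem~\ref{thm:norms}. Conversely, let $\AAA$ be generated by any family of normed spaces $V_j$. A normed space definable in $\AAA$ is definable from a finite direct sum of the $V_j$. So, by Theorem~\ref{thm:key}, $R(\AAA)$ is the tensor class generated by the $\ov{V_j}$.

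Thus $R$ is an isomorphism between the lattice of external expansions and the lattice of tensor classes of $\Pi$. Passing to common kernels gives the remaining assertions.
\end{proof}

The structure of unipotent groups now gives finiteness properties of external expansions.

\begin{corollary}\label{cor:finite}
~
\begin{enumerate}[(1)]
\item Let $X$ be externally definable. Every structure between $(M,O)$ and $(M,O,X)$ is generated by a single set, and every maximal chain of such structures has length $\dim\Pi/\Pi_X$.
\item The minimal proper external expansions correspond to the lines in $H$. Each is generated by one cut, and every proper external expansion contains one of them.
\end{enumerate}
\end{corollary}
\begin{proof}
Every quotient of $\Pi/\Pi_X$ has a faithful representation, and the chief factors of a unipotent group have dimension one. This gives (1). Every nontrivial quotient of $\Pi$ maps onto $\Ga$, through some $\chi_a$ with $d(a)=1$. The corresponding norm in the proof of Proposition~\ref{prop:onto} restricts to $|\lambda_0+\lambda_1a|$ on $M^2$. This is the norm of the ordered space $M+Ma$, so by Lemma~\ref{lem:order} it is interdefinable with the cut of $a$.
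\end{proof}

\section{Cuts and arity}\label{sec:arity}

In this section we show that the number of variables bounds the derived length of the associated group. Let $G^{(n)}$ denote the $n$-th derived subgroup of $G$.

\begin{lemma}\label{lem:derived}
Let $\sigma\in G^{(n)}$ and $F\in\Mh[x_1,\ldots,x_n]$. There is $c<1$ such that $|\sigma(F(x))-F(x)|\leq c\,|F(x)|$ for all $x\in M^n$.
\end{lemma}
\begin{proof}
Take a nonprincipal ultrapower $\Mh^*\supseteq M^*$ over the natural numbers. The group $G$ acts on it coordinatewise and fixes $M^*$. The elements $(z_i)$ with $\lim|z_i|\leq1$ form a convex valuation ring $A$, whose maximal ideal $\nn$ is given by $\lim|z_i|<1$. For $z\neq0$ the ratio $\sigma z/z$ is always a positive unit of $A$. Say that $\sigma$ is \emph{inert} on a subfield $N$ if $\sigma z/z\in1+\nn$ for all $z\in N^\times$.

If the lemma fails, a sequence of counterexamples gives a tuple $x$ in $M^*$ such that $\sigma$ is not inert on $\Mh(x)$. Let $N_j$ be the real closure of $\Mh(x_1,\ldots,x_j)$ in $\Mh^*$, which is stable under $G$. We reach a contradiction by showing that every element of $G^{(j)}$ is inert on $N_j$. For $j=0$ this holds because $\Mh/M$ is immediate.

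Assume it for $j$, and put $y=x_{j+1}$. For $a\in N_j\setminus\{y\}$ and $\tau\in G^{(j)}$ let
\[
\theta(\tau)=\frac{\tau(y-a)}{y-a}-1=\frac{a-\tau a}{y-a}\in A.
\]
We have $a-\tau\tau'a=(a-\tau a)+\tau(a-\tau'a)$, and $\tau$ is inert on $N_j$. Hence $\theta(\tau\tau')\equiv\theta(\tau)+\theta(\tau')$ modulo $\nn$. So $\theta(\tau)\in\nn$ for every $\tau\in G^{(j+1)}$.

Fix such a $\tau$. It multiplies each $y-a$ by an element of $1+\nn$. By convexity it does the same to each $(y-a)^2+b^2$ with $a,b\in N_j$. Factoring polynomials over $N_j$, we see that $\tau$ is inert on $N_j(y)$. The residue field of $N_{j+1}$ is an ordered algebraic extension of that of $N_j(y)$, so $\tau$ acts trivially on it. Every $z\in N_{j+1}^\times$ has a power that is a unit times an element of $N_j(y)$. Thus the residue of $\tau z/z$ is a positive root of unity, and equals $1$.
\end{proof}

\begin{proposition}\label{prop:bound}
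Every $n$-type over $M$, and every externally definable subset of $M^n$, is definable from normed spaces $V$ with $G^{(n)}\subseteq G_V$.
\end{proposition}
\begin{proof}
For types, by Lemma~\ref{lem:attached} it suffices to consider a space $V$ attached to an $n$-tuple $a$. Choose $P_1,\ldots,P_r\in M[x]$ whose values at $a$ represent a basis of $V$, with $P_1(a)$ representing $e$. Take an ultrafilter on $M^n$ extending $\tp(a/M)$. For $\lambda\in\Mh^r$ put
\[
\|\lambda\|=\lim_x\Big|\sum_j\lambda_jP_j(x)/P_1(x)\Big|,
\]
where the limit is along this ultrafilter. This is an invariant seminorm extending the norm of $V$. Its kernel is stable under $G$, hence defined over $M$, hence zero. So it is the norm of $\Vh$. Lemma~\ref{lem:derived} gives $\|\sigma\lambda-\lambda\|<\|\lambda\|$ for $\sigma\in G^{(n)}$ and $\lambda\neq0$, as required.

For subsets of $M^n$ it suffices to consider $Y=\{x\in D:P(x)>0\}$, with $P:M^n\to V$ as in Lemma~\ref{lem:attached}. Here $V$ may be attached to a long tuple, so we change its norm. Let $V'$ be the span of $P(D)$. On the dual of $\widehat{V'}$ consider the invariant norm
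\[
\|f\|'=\sup_{x\in D}\frac{|f(P(x))|}{\|P(x)\|}.
\]
By Lemma~\ref{lem:derived} applied to $f\circ P$, the group $G^{(n)}$ acts trivially on its reduction. Give $V'$ the dual norm, so that $G^{(n)}\subseteq G_{V'}$. Since $\|f\|'\leq\|f\|$, the inclusion $V'\to V$ has norm at most $1$. By construction $\|P(x)\|'\leq\|P(x)\|$ for $x\in D$, so equality holds there. By Lemma~\ref{lem:order}, $Y$ is definable from $V'$.
\end{proof}

We next construct types and sets that attain this bound. Fix integer weights $1=w_1<\cdots<w_{n+1}$ for the variables $x_1,\ldots,x_{n+1}$. Let $U_w$ be the unipotent group of polynomial maps
\[
x_j\mapsto x_j+Q_j(x_1,\ldots,x_{j-1}),\qquad 1\leq j\leq n+1,
\]
where $Q_j$ has weighted degree less than $w_j$. Suppose that $g\in U_w(\Mh)$ is as in Proposition~\ref{prop:lift}, with $\rho:G\to U_w(\R)$ onto. Write $g^{-1}=(F_1,\ldots,F_{n+1})$.

Let $V_w$ be the space of polynomials over $M$ of weighted degree at most $w_{n+1}$. Norm it by declaring the monomials in $F_1,\ldots,F_{n+1}$ orthonormal over $\Mh$. This norm is invariant, and $G$ acts on the reduction through $\rho$ and the natural action of $U_w$ on polynomials. That action is faithful, so $\Pi(V_w)=U_w$.

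\begin{lemma}\label{lem:witness}
~
\begin{enumerate}[(1)]
\item Let $a=g(0)\in\Mh^{n+1}$. Then $\|P\|=|P(a)|$ for all $P\in V_w$. In particular $V_w$ is definable from $\tp(a/M)$.
\item $V_w$ is definable from one cut and one externally definable subset of $M^{n+1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $P\in V_w$ have norm $1$. The reduction of $P\circ g$ is invariant under the transitive group $U_w(\R)$, so it is a nonzero constant. Hence $|P(g(0))|=1$, which proves (1).

For (2), write $F_1=x_1-\alpha$, and let
\[
Y=\{x\in M^{n+1}:|F_j(x)|\leq|F_1(x)|^{w_j}\text{ for all }j\}.
\]
This set is externally definable. The sets $Y_r=\{x\in Y:|x_1-\alpha|\leq r\}$, for $r>1$, form a family definable from $Y$ and the cut of $\alpha$. We show that, for $P=\sum_\kappa c_\kappa F^\kappa$,
\[
\sup_{x\in Y_r}|P(x)|=\max_\kappa|c_\kappa|\,r^{w\cdot\kappa}.
\]
The infimum of the right-hand side over $r>1$ is $\|P\|$, so this proves (2).

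The inequality $\leq$ is clear. For the converse, choose $y\in M^{n+1}$ with $|y_j|=r^{w_j}$ such that $|\sum c_\kappa y^\kappa|$ equals the right-hand side. This is possible because the residue field is infinite. It suffices to find $x\in M^{n+1}$ with $|F_j(x)-y_j|<r^{w_j}$ for all $j$.

Suppose that $x_1,\ldots,x_{j-1}$ have been found, and write $F_j(x)=x_j+z$ with $z\in\Mh$. Since $g^{-1}\sigma(g)\in U_w(\Oh)$, the difference $\sigma F_j-F_j$ is a polynomial over $\Oh$ in $F_1,\ldots,F_{j-1}$ of weighted degree less than $w_j$. So $|\sigma z-z|\leq r^{w_j-1}$ for all $\sigma$. By Lemma~\ref{lem:orbit} we have $d(z)<r^{w_j}$, and a suitable $x_j$ exists.
\end{proof}

\begin{theorem}\label{thm:cuts}
The expansion of $M$ by all cuts corresponds to the closed commutator subgroup of $\Pi$. It equals $M^{\mathrm{Sh}}$ if $\dim H\leq1$. If $\dim H\geq2$, there is $a\in\Mh^2$ such that the half-plane $\{(\lambda,\mu)\in M^2:\lambda+\mu a_1<a_2\}$ is not definable in it.
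\end{theorem}
\begin{proof}
This expansion defines $O$. By Proposition~\ref{prop:bound} with $n=1$, the corresponding quotient of $\Pi$ is abelian. By the proof of Corollary~\ref{cor:finite}, every character of $\Pi$ factors through it. So it is the abelianization. If $\dim H\leq1$ then $\Pi$ is abelian.

Let $\dim H\geq2$, and take $w=(1,2)$. Then $U_w$ is the Heisenberg group of maps $(x_1,x_2)\mapsto(x_1+\alpha,\,x_2+\beta x_1+\gamma)$. Its abelianization has dimension two, so Proposition~\ref{prop:lift} provides $g$ with $\rho$ onto. The group $U_w$ acts faithfully on the span of $1,x_1,x_2$. By Lemma~\ref{lem:witness}(1), the ordered space $M+Ma_1+Ma_2$ thus has a nonabelian group, and is not definable from cuts. Its order is definable from the half-plane and the cut of $a_1$.
\end{proof}

\begin{theorem}\label{thm:arity}
Suppose that $H$ is infinite-dimensional, and let $n\geq1$. Let $\AAA_n$ be the expansion of $M$ by all externally definable subsets of $M^n$ and the defining schemes of all $n$-types. Some $(n+1)$-type and some externally definable subset of $M^{n+1}$ are not definable in $\AAA_n$.
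\end{theorem}
\begin{proof}
Let $\mathfrak t$ be the Lie algebra of real polynomial vector fields $\sum_{j\leq n+1}Q_j(x_1,\ldots,x_{j-1})\partial_j$. For $k<j$ we have $[\partial_k,Q\partial_j]=(\partial_kQ)\partial_j$. By induction, the $k$-th derived algebra of $\mathfrak t$ contains every $Q(x_1,\ldots,x_{j-1})\partial_j$ with $j>k$. So $\partial_{n+1}$ lies in the $n$-th derived algebra, and finitely many vector fields witness this. Choose weights increasing so quickly that all of them lie in the Lie algebra of $U_w$. Then $U_w(\R)^{(n)}\neq1$.

By Proposition~\ref{prop:lift} choose $g$ with $\rho$ onto. Then $G^{(n)}\not\subseteq G_{V_w}$. By Proposition~\ref{prop:bound} and Theorem~\ref{thm:key}, $V_w$ is not definable in $\AAA_n$. Since $\AAA_n$ defines all cuts, neither the type nor the set in Lemma~\ref{lem:witness} is definable in $\AAA_n$.
\end{proof}

\begin{example}\label{ex:novikov}
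Let $M$ be the Novikov field, so that $\Mh=\R((t^\R))$, and put $s_i=t^{-1/i}$. A series $\sum c_is_i$ with infinitely many nonzero real coefficients is at distance $1$ from $M$. So the sums of the $s_i$ over disjoint infinite sets are linearly independent in $H$, and $H$ is infinite-dimensional.

The product in the Heisenberg group is
\[
(\alpha,\beta,\gamma)(\alpha',\beta',\gamma')=(\alpha+\alpha',\ \beta+\beta',\ \gamma+\gamma'+\beta\alpha').
\]
With $i$ odd and $j$ even, let $g=(\sum s_i,\ \sum s_j,\ \sum_{j<i}s_js_i)$. For every $k$ we have $g=g_kh_k$, where $g_k\in U_w(M)$ is formed from the indices at most $k$ and $h_k$ from the indices above $k$. The coordinates of $g^{-1}\sigma(g)=h_k^{-1}\sigma(h_k)$ have absolute value at most $|s_{k+1}|^2$ for every $k$, so they lie in $\Oh$. The first two coordinates of $g$ are independent in $H$, so $\rho$ is onto. Finally, $g(0)$ is the pair in~\eqref{eq:example}. Hence the half-plane in the introduction is not definable from cuts.
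\end{example}

\begin{remark}
The density theorem for types with a uniform basis in~\cite{AG21} applies to uniform families as well as to definable ones. Curve selection~\cite{AGTW21} has no such extension, even if curves are replaced by definable maps in any number of variables. Indeed, let $\mathcal S$ be the uniform consistent family of half-planes over $M$ that contain the point~\eqref{eq:example}. A box type in the sense of~\cite{Tr09}, that is, a type determined by the cuts of its coordinates, is definable from cuts. So no image of a box type under a definable map contains $\mathcal S$.
\end{remark}

The group $\Pi$ is built from the valued field alone, just as the Marker--Steinhorn criterion involves the order alone. This leads to our closing question.

\begin{question}\label{question}
~
\begin{enumerate}[(i)]
\item Does Theorem~\ref{thm:galois} hold, with the same group $\Pi$, for every polynomially bounded o-minimal expansion of a full field?
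\item What takes the place of $\Pi$ when the value group is not archimedean?
\end{enumerate}
\end{question}

\end{document}
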